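# Critical spectral statistics of complex matrices with a variance profile: when a single parameter suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical local spectral statistics of a random complex diagonal matrix perturbed by independent entries with a general, rapidly mixing variance profile. The entries need not be Gaussian. We prove that the infinite-size limit exists and depends on the profile through only two objects: a number Λ, given explicitly by the Perron root, and the law μ of the products of the left and right Perron vector components. Ensembles with the same μ therefore share one crossover curve. We also compute the pair correlation near the Poisson end and show that it determines μ. Ensembles with different μ therefore cannot be collapsed by any choice of complexity parameter. In particular, the same band profile gives different crossovers on a ring and on an open chain.

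## I. Introduction

Non-Hermitian operators of disordered systems are modelled by ensembles with very many parameters, and it is natural to ask how many of them the spectral fluctuations retain. Shukla's complexity parameter approach [1] predicts that only one does. Ansari and Shukla [2] tested this numerically for three Gaussian ensembles, with constant (BE), power-law (PE) and exponentially decaying (EE) off-diagonal variances. They found a collapse of the Poisson to Ginibre crossover after fitting one constant per ensemble. The governing parameter and the intermediate statistics were left undetermined.

Related analytical work concerns particular profiles. For a flat profile of fixed strength, the bulk statistics are Ginibre [3]. De Tomasi and Khaymovich [4] studied localization in the flat (Rosenzweig–Porter) model. Fyodorov [5] obtained its one-point eigenvalue–eigenvector density and predicted a special regime in which the ratio of disorder to coupling variance is of order ln N. Han [6] proved a one-parameter crossover for a Gaussian block band matrix of width of order √N, without strong diagonal disorder. None of these works compares the crossovers of different profiles.

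We consider the N×N matrices

$$H=\mathrm{diag}(d_1,\dots,d_N)+W,\qquad S_{xy}=\mathbb E|W_{xy}|^2, \tag{1}$$

with three objectives:

(i) to derive the complexity parameter, without fitted constants;

(ii) to prove that the critical statistics exist and are universal across profiles and entry distributions;

(iii) to decide when one parameter is enough.

Our method removes the levels one at a time, in the spirit of Levitov's renormalization [7], and controls each removal by a Lindeberg replacement. Such replacements were used in a logarithmic critical window for directed polymers in [8]. Cycle expansions of characteristic polynomials come from [9], and the role of the Perron root of S is familiar from the spectral radius problem [10]. The two-level approximation in Section III follows the idea of the virial expansion [11].

Section II states and proves the limit theorem. Section III applies it to the three variance shapes of [2] and treats objective (iii). Section IV lists what remains open. The appendices contain the estimates.

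## II. Complexity parameter and the limiting statistics

### A. The limit theorem

Write L = ln N and fix a spectral point z₀. We assume the following, with constants independent of N.

**(a)** The $d_x$ are independent with a common bounded density ρ. It is Hölder continuous at z₀, and ρ₀ = ρ(z₀) > 0.

**(b)** The $W_{xy}$, real or complex, are independent of each other and of the $d_x$. They have mean zero and $\mathbb E|W_{xy}|^4\le KS_{xy}^2$, with K ≥ 3.

**(c)** S has Perron root λ > 0 and right and left Perron vectors r, l, with components in [1/C, C] and $\sum_x r_xl_x=N$. For some α ∈ (0,1],

$$\sum_{k\ge1}\max_{x,y}\big|N\lambda^{-k}(S^k)_{xy}-r_xl_y\big|\le CL^{1-\alpha}. \tag{2}$$

Condition (2) expresses rapid mixing. By Doeblin's argument, it holds with α = 1 whenever all entries of S are comparable.

Define $m_x=r_xl_x$ and

$$\Lambda_N=\pi\rho_0N\exp\Big(c_\rho-\frac1{\pi\rho_0\lambda}\Big),\qquad c_\rho=\lim_{\epsilon\to0}\Big[\ln\epsilon+\frac1{\pi\rho_0}\int_{|z-z_0|^2>\epsilon}\frac{\rho(z)\,d^2z}{|z-z_0|^2}\Big]. \tag{3}$$

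The limit is built as follows. Let μ be a law of mean one with compact support in (0,∞). Let $(a_i,m_i)$ be a Poisson process of intensity $\pi^{-1}d^2a\,\mu(dm)$, ordered by increasing $|a_i|$. With $\kappa_i=|a_i|^{-2}$, put

$$\ell_n=\lim_{u\to\infty}\Big[\ln\frac u\Lambda-\sum_{i>n,\ |a_i|^2\le u}m_i\kappa_i\Big]. \tag{4}$$

The limit exists by martingale convergence, and $\ell_n\uparrow\infty$ almost surely. For Λ = 0, set $\ell_n=\infty$. Let G have independent standard complex Gaussian entries, and let

$$H_n^\circ=\mathrm{diag}(a_1,\dots,a_n)+\ell_n^{-1/2}\,\mathrm{diag}(\sqrt{m_1},\dots,\sqrt{m_n})\,G. \tag{5}$$

The second term is omitted if $\ell_n\le0$.

**Theorem 1.** *As n → ∞, the eigenvalues of $H_n^\circ$ converge in law to a point process Ξ(Λ, μ). Assume (a)–(c), that $\Lambda_N\to\Lambda\in[0,\infty)$, and that the empirical law of the $m_x$ converges to μ. Then the eigenvalues of $\sqrt{\pi\rho_0N}\,(H-z_0)$ converge in law to Ξ(Λ, μ). For Λ = 0 the limit is the Poisson process of intensity 1/π.*

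### B. Removing the distant levels

Rescale by $a_i=\sqrt{\pi\rho_0N}(d_i-z_0)$ and $V=\sqrt{\pi\rho_0N}\,W$, and relabel the sites by increasing $|a_i|$. In this subsection the $a_i$ are fixed. Write $s_{xy}=\mathbb E|V_{xy}|^2$ and $\sigma_{xy}=\mathbb EV_{xy}^2$.

For a matrix t and diagonal weights δ, define the walk sum $\mathcal W(t,\delta)=\sum_{j\ge0}t(\delta t)^j$. Let $\|t\|_\infty$ be the largest modulus of an entry. Under absolute convergence,

$$\mathcal W(\mathcal W(t,\delta),\delta')=\mathcal W(t,\delta+\delta'),\qquad \|\mathcal W(t,\delta)\|_\infty\le\frac{\|t\|_\infty}{1-\|t\|_\infty\sum_i|\delta_i|}, \tag{6}$$

the bound holding when its denominator is positive. Put

$$T^{(k)}=\mathcal W(s,\kappa_i1_{i>k}),\qquad \Pi^{(k)}=\mathcal W(\sigma,a_i^{-2}1_{i>k}).$$

Let $V^{(k)}$ be the k×k corner of V plus independent centred Gaussian entries of variance $T^{(k)}-s$ and pseudo-variance $\Pi^{(k)}-\sigma$. These exist because $|\Pi^{(k)}-\sigma|\le T^{(k)}-s$ term by term. Adding independent Gaussians preserves the fourth moment bound in (b).

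Fix R ≥ 1 and define

$$f_k(w)=\frac{\det\big(\mathrm{diag}(a_1,\dots,a_k)+V^{(k)}-w\big)}{\prod_{i\le k}b_i(w)},\qquad b_i=\begin{cases}a_i-w,&|a_i|\ge2R,\\1,&|a_i|<2R.\end{cases} \tag{7}$$

The zeros of $f_N$ in |w| < R are the rescaled eigenvalues of H there.

We regard $f_k$ as an element of the Hardy space ℋ of this disc, with ‖f‖² the mean of |f|² on |w| = R. Let 𝒫 be the projective space of ℋ. By Hurwitz's theorem, the zeros in the open disc depend continuously on the point of 𝒫.

Let 𝒯 be the class of $C^3$ functions Φ: ℋ∖{0} → [0,1] with Φ(cf) = Φ(f) for complex c ≠ 0, whose derivatives up to order three are bounded on the unit sphere. Convergence of finite measures on 𝒫 to a finite measure, tested on 𝒯, implies weak convergence. Indeed, the indicator of any open set is an increasing limit of functions $1-\prod_j(1-\psi_j)\in\mathcal T$, where the $\psi_j$ are smooth bumps on balls, so the portmanteau theorem applies.

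**Proposition 1.** *There is $\epsilon_0=\epsilon_0(K)>0$ with the following property. Suppose that*

$$n_0\ge\max(1,4AR^2),\qquad \kappa_i\le A/i\ \ (i>n_0),\qquad \|T^{(n_0)}\|_\infty\le B,\qquad AB\le\epsilon_0. \tag{8}$$

*Then, for $n_0\le n\le N$ and Φ ∈ 𝒯, we have $\mathbb E\|f_n\|^4\le Cn^{48AB}$ and*

$$|\mathbb E\Phi(f_N)-\mathbb E\Phi(f_n)|\le Cn^{-1/10}+\mathbb P\big(\|f_n\|\le n^{-1/40}\big). \tag{9}$$

*Here C depends only on $R,n_0,A,B,K$ and the derivative bounds of Φ. The same holds if $b_i=1+|a_i|$ is used for $i\le n_0$.*

The proof is in Appendices A and B. The proposition requires no mixing, and its error does not depend on N. The next lemma, proved in Appendix C, is where (2) enters.

Conjugating H by $\mathrm{diag}(\sqrt{l_x})$ preserves the spectrum and the assumptions. We may therefore take $l_x=1$ and $r_x=m_x$.

**Lemma 1.** *Under the assumptions of Theorem 1, $\|s\|_\infty\to0$. For fixed n, there are variables $\ell_n^N$ such that $\big((a_i,m_i)_{i\le n},\ell_n^N\big)$ converges in law to its counterpart in (4). On $\{\ell_n^N\ge1\}$, apart from an event of vanishing probability,*

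$$T^{(n)}_{xy}=m_x/\ell_n^N+o(1),\qquad \Pi^{(n)}_{xy}=o(1),$$

*uniformly in x, y.*

### C. Proof of Theorem 1

Let $f_n^\circ$ be the function (7) for $H_n^\circ$. We first show that

$$\mathbb P\big(\|f_n^\circ\|\le n^{-1/40}\big)\to0. \tag{10}$$

Condition on the Poisson process. The walk sums of $H_n^\circ$ are exactly $T^{(k)}_{xy}=m_x/\ell_k$. Hence (8) holds with A = 2 and an arbitrarily small B, once $n_0$ is large.

Since G and $e^{i\theta}G$ have the same law, subharmonicity shows that $\mathbb E\ln|f_n^\circ(w)|$ is at least its value at G = 0. That value is $\sum_{|a_i|<2R}\ln|a_i-w|$, whose mean on |w| = R is nonnegative. Thus $\mathbb E\ln\|f_n^\circ\|\ge0$, and

$$\mathbb E\ln^-\|f_n^\circ\|\le\mathbb E\ln^+\|f_n^\circ\|\le C+12AB\ln n.$$

By Markov's inequality, the upper limit of the conditional probability is at most 480AB. Since B is arbitrary, (10) follows.

Now take $A=2\sup\rho/\rho_0$ and $B=\epsilon_0/A$ for the ensemble (1). The number of sites with $|a|^2<i/A$ is binomial with mean at most i/2. So $\kappa_i\le A/i$ holds for all $i>n_0$, except with probability $O(e^{-cn_0})$. Together with Lemma 1, this shows that (8) holds with probability tending to one, as first N and then $n_0$ tend to infinity.

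By Lemma 1, $f_n$ converges in law to $f_n^\circ$ as N → ∞, outside an event whose probability is controlled by $\mathbb P(\ell_n\le1)$. Equations (9) and (10) now give

$$\lim_{n\to\infty}\ \limsup_{N\to\infty}\ |\mathbb E\Phi(f_N)-\mathbb E\Phi(f_n^\circ)|=0, \tag{11}$$

uniformly over Φ with given derivative bounds.

Let $P_j$ project onto the powers of w above j. Apply (11) to a smooth cutoff of $\|P_jf\|^2/(\theta^2\|f\|^2)$, whose derivative bounds do not depend on j. Choosing first n and then j, we find for every θ > 0 a j with

$$\sup_N\mathbb P\big(\|P_jf_N\|>2\theta\|f_N\|\big)\le\theta.$$

Hence the laws of $f_N$ on 𝒫 are tight. By (11), every subsequential limit ν satisfies $\int\Phi\,d\nu=\lim_n\mathbb E\Phi(f_n^\circ)$ for all Φ ∈ 𝒯. So ν is unique, and both $f_N$ and $f_n^\circ$ converge to it.

Taking zeros, for every R, proves the convergence. Every pair (Λ, μ) is realized by a rank-one profile, so Ξ(Λ, μ) always exists. For Λ = 0, the matrix (5) is diagonal. ∎

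## III. Analysis of the spectral fluctuations

### A. The three variance shapes

Take z₀ = 0 and Gaussian $d_x$ with $\mathbb E|d_x|^2=2$, as in [2]. Then (3) becomes

$$\Lambda_N=e^{-\gamma_E}N e^{-2/\lambda},$$

where $\gamma_E$ is Euler's constant.

*(i) Constant variances.* The BE of [2] has $S_{xy}=2(1+N/b)^{-2}$ for x ≠ y. Here μ = δ₁ and $2/\lambda=(1+N/b)^2/(N-1)$. The critical window lies at $b^2\approx N/\ln N$. With these variances, any fixed b gives Poisson statistics as N → ∞.

*(ii) Power-law and exponential shapes on a ring.* Let $S_{xy}$ be proportional to $(1+(x-y)^2/b^2)^{-2}$ or to $e^{-(x-y)^2/b^2}$, periodized modulo N. Choose the overall factor so that $\Lambda_N\to\Lambda$, and let $NL^{(\alpha-1)/2}\le b\le N$.

The Fourier transforms of the two shapes are proportional to $(1+|\xi|)e^{-|\xi|}$ and $e^{-\xi^2/4}$. By Poisson summation, the other eigenvalues of S/λ obey

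$$0<p_q\le\big(1+c(qb/N)^2\big)^{-1},\qquad 0<|q|\le N/2.$$

The sum in (2) is thus at most $\sum_qp_q/(1-p_q)\le C(N/b)^2$. So (c) holds, with μ = δ₁.

*(iii) The same shapes on an open chain.* Let b/N be a positive constant. All entries of S are comparable, so (c) holds. Now μ is the law of ψ(x)², where x is uniform on [0,1] and ψ is the normalized Perron eigenfunction of the limiting integral kernel. The row integrals of that kernel are not constant, so neither is ψ. Hence μ ≠ δ₁.

### B. Pair correlation near the Poisson limit

Define

$$h(x)=\frac x2\int_0^{\pi/2}e^{-(x/2)\cos\theta}\,d\theta,\qquad \mathcal R_{c,\mu}(z)=\mathbb E\,h\Big(\frac{|z|^2}{c\sqrt{mm'}}\Big), \tag{12}$$

where m, m′ are independent with law μ. Set $\mathcal R_{0,\mu}=1$.

**Theorem 2.** *Let g → 0 and Λ → 0 in such a way that $c_g=1/(g\ln(1/\Lambda))\to c\in[0,\infty)$. Let $\xi_i$ be the points of Ξ(Λ, μ) divided by √g. For every continuous, compactly supported φ: ℂ² → [0, ½],*

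$$g^{-2}\,\mathbb E\min\Big\{1,\sum_{i\ne j}\varphi(\xi_i,\xi_j)\Big\}\to\frac1{\pi^2}\iint\varphi(z,z')\,\mathcal R_{c,\mu}(z-z')\,d^2z\,d^2z'. \tag{13}$$

The proof is in Appendix D. For c > 0 and small z,

$$\mathcal R_{c,\mu}(z)\simeq\frac{\pi}{4c}\,\big(\mathbb E\,m^{-1/2}\big)^2|z|^2.$$

This corresponds to cubic repulsion of spacings. Near the Poisson end, what changes with Λ is the range $(\ln(1/\Lambda))^{-1/2}$ of the repulsion. The intermediate exponents fitted in [2] do not appear in this limit.

### C. Universality and its failure

**Theorem 3.** *Consider two families of ensembles obeying (a)–(c), with limiting laws μ and μ′.*

1. *If μ = μ′, their limiting statistics coincide at equal Λ, for every Λ ∈ [0,∞). This covers all profiles with constant row and column sums.*
2. *If μ ≠ μ′, there is Λ₀ > 0 such that Ξ(Λ, μ) and Ξ(Λ′, μ′) have different laws for all Λ, Λ′ ∈ (0, Λ₀).*

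*Moreover, Ξ(Λ, μ) is not Poisson for small Λ > 0.*

*Proof.* Part 1 is Theorem 1. The last claim follows from (13), since a Poisson process gives 𝓡 = 1.

For part 2, suppose that the laws agree along sequences Λ, Λ′ → 0. Let g be the larger of $1/\ln(1/\Lambda)$ and $1/\ln(1/\Lambda')$. Along a subsequence, Theorem 2 gives $\mathcal R_{c,\mu}=\mathcal R_{c',\mu'}$ with max(c, c′) = 1. Evaluating at z = 0 shows that both c and c′ are positive.

The function h is entire, and its Taylor coefficients of every order j ≥ 1 are nonzero. Comparing coefficients gives

$$\mathbb E_\mu(cm)^{-j/2}=\mathbb E_{\mu'}(c'm)^{-j/2}\qquad(j\ge1).$$

These are moments of bounded variables, so cm under μ and c′m under μ′ have the same law. Both μ and μ′ have mean one. Hence c = c′ and μ = μ′, a contradiction. ∎

Thus the ensembles (i) and (ii) have exactly the same crossover, whatever their entry distributions within (b). The open chains (iii) leave the Poisson limit along different curves. No reparametrization that preserves the Poisson end removes the difference.

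The ensemble parameter Y of [1,2] is an average of the logarithms of the variances, and it cannot replace λ. Take two ring profiles with comparable entries and equal geometric means, whose arithmetic means differ by a fixed factor. If the larger mean gives a small positive Λ, the smaller one gives Λ = 0 by (3).

## IV. Conclusion

For rapidly mixing profiles, the single parameter hypothesis of [1,2] has an exact answer. The parameter is (3), and two crossover curves coincide if and only if their laws μ agree. Within that restriction, the statistics retain nothing else about the variances, the entry distributions or the diagonal density.

Three questions are not settled here. We have not proved that Ξ(Λ, μ) tends to the Ginibre process as Λ → ∞. Correlated pairs $W_{xy},W_{yx}$ are excluded. The narrow PE and EE ensembles simulated in [2] violate (2), so our results apply to their shapes only for wide bands with strong diagonal disorder.

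## Appendix A: A fourth moment bound

**Lemma 2.** *Let X be a k×k matrix with independent centred entries, variances $v_{xy}$, and $\mathbb E|X_{xy}|^4\le Kv_{xy}^2$. Let*

$$Q=\det\big(\mathrm{diag}(\beta)+\mathrm{diag}(\omega)X\big).$$

*Suppose that $|\beta_i|,|\omega_i|\le C_0$ on a set of $n_1\ge1$ "core" sites, and that $\beta_i=1$ and $|\omega_i|^2\le A'/i$ on the other, "outer" sites. Suppose also that $\|\mathcal W(v,|\omega_i|^21_{\rm outer})\|_\infty\le B'$. If A′B′ is below a constant depending only on K, then*

$$\mathbb E|Q|^4\le C(n_1,C_0,B',K)\,k^{6A'B'}.$$

*Proof.* Expand Q over collections of vertex-disjoint directed cycles, loops included. Then $\mathbb E|Q|^4$ is a sum over four collections, and we bound each term in modulus. A term vanishes if some edge is used exactly once. An edge used p ∈ {2,3,4} times contributes at most $Kv^{p/2}$, and at most v when p = 2.

Call a site *special* if it is a core site or is covered by at least three collections. Any other covered site is covered by exactly two collections, which share its incoming and outgoing edges. The edges therefore split into *free cycles*, which contain no special site, and *strands*, which join special sites through non-special ones. Each carries a fixed subset of the four collections.

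A free cycle carries one of six pairs. The cycles through an outer site i have total weight at most $|\omega_i|^2B'$. So all free cycles together contribute at most

$$\exp\Big(6B'\sum_{i\le k}A'/i\Big)\le Ck^{6A'B'}.$$

Suppose there are j outer special sites, and put $J=j+n_1$. Each strand has at most J possible endpoints. For given ends, the strands carrying a given set of p collections have total weight at most $KB'^{p/2}$.

A site covered three times starts one strand, and a site covered four times starts at most two. With ε = A′B′ ≤ 1, an outer special site i and its outgoing strands thus contribute at most

$$CK\epsilon^{3/2}\big(Ji^{-3/2}+J^2i^{-2}\big),$$

with C absolute. A core site contributes at most a constant times J².

The sum over sets of j outer sites is at most

$$(CK\epsilon^{3/2})^j\prod_{i\ge1}(1+Ji^{-3/2})(1+J^2i^{-2})\le(CK\epsilon^{3/2})^je^{CJ}.$$

After multiplication by the core factor $O(J^{2n_1})$, this is summable over j for small ε. ∎

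## Appendix B: Proof of Proposition 1

**Moment bounds.** Let |w| ≤ R and $i>n_0$. Then

$$|a_i-w|^{-2}\le\kappa_i(1+6R\sqrt{\kappa_i})\le4A/i.$$

The excess weights $6R\kappa_i^{3/2}$ sum to at most 6A, by (8). By (6), the walk sums stay below 2B after adding this excess and a further weight of at most 1/(4B), provided $\epsilon_0\le1/24$.

Lemma 2 therefore applies with A′ = 4A, B′ = 2B and core $\{1,\dots,n_0\}$, for either choice of $b_i$. Averaging over |w| = R gives $\mathbb E\|f_k\|^4\le Ck^{48AB}$. We take $12\epsilon_0\le1/30$ and write $M=Ck^{1/30}$.

**Removing site k.** Fix $k>n_0$ and write $t=T^{(k)}$, $\varpi=\Pi^{(k)}$. By (6),

$$T^{(k-1)}_{xy}=t_{xy}+\hat\kappa\,t_{xk}t_{ky},\qquad \Pi^{(k-1)}_{xy}=\varpi_{xy}+\tilde\kappa\,\varpi_{xk}\varpi_{ky},$$

where

$$\hat\kappa=\frac{\kappa_k}{1-\kappa_kt_{kk}},\qquad\tilde\kappa=\frac{a_k^{-2}}{1-a_k^{-2}\varpi_{kk}},\qquad|\tilde\kappa|\le\hat\kappa\le\frac{2A}k.$$

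Let X be the (k−1)×(k−1) corner of $V^{(k)}$. Let F(X) be its determinant normalized as in (7), and put $F_{xy}=\partial F/\partial X_{xy}$. Expansion in the last row and column gives

$$f_k=F+\frac{Y}{a_k-w},\qquad Y=V^{(k)}_{kk}F-\sum_{x,y<k}V^{(k)}_{xk}V^{(k)}_{ky}F_{xy}.$$

Lemma 2, with k added to the core and $\beta_k=0$, $\omega_k=1$, gives $\|Y\|_{L^4}\le M$.

Take independent centred Gaussians γ and $Z_{xy}$ with variances $t_{kk}$ and $t_{xk}t_{ky}$. Let their pseudo-variances be $\tilde\kappa/\hat\kappa$ times $\varpi_{kk}$ and $\varpi_{xk}\varpi_{ky}$. Put

$$U(\zeta)=(1+\zeta\gamma)\,F(X+\zeta Z)=F+\zeta Y'+\sum_{j\ge2}\zeta^jU_j.$$

Then $U(\sqrt{\hat\kappa})$ has the law of $(1+\sqrt{\hat\kappa}\,\gamma)f_{k-1}$, with γ independent of $f_{k-1}$.

On the circle $|\zeta|^2=1/(4B)$, the variances of X + ζZ are dominated by the walk sum of t with weight |ζ|² at site k. So Lemma 2 gives $\|U(\zeta)\|_{L^4}\le M$ there. Cauchy's estimates bound Y′ by CM, and the sum over j ≥ 2 at $\zeta=\sqrt{\hat\kappa}$ by CM/k. We obtain

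$$f_k=F+Y/a_k+E_1,\qquad U(\sqrt{\hat\kappa})=F+\sqrt{\hat\kappa}\,Y'+E_2,\qquad\|E_1\|_{L^4}+\|E_2\|_{L^4}\le CM/k.$$

Given X, each of $Y,Y',E_1,E_2$ has mean zero, because determinants are affine in each entry. Put

$$\Sigma=t_{kk}F\otimes\bar F+\sum t_{xk}t_{ky}F_{xy}\otimes\bar F_{xy},\qquad \Sigma'=\varpi_{kk}F\otimes F+\sum\varpi_{xk}\varpi_{ky}F_{xy}\otimes F_{xy}.$$

The conditional covariance and pseudo-covariance of $Y/a_k$ are $\kappa_k\Sigma$ and $a_k^{-2}\Sigma'$. Those of $\sqrt{\hat\kappa}\,Y'$ are $\hat\kappa\Sigma$ and $\tilde\kappa\Sigma'$. The scalar coefficients differ by $O(k^{-2})$.

**Comparison.** Let $\eta_k=k^{-1/20}$ and

$$\Psi_k(f)=\frac{\Phi(f)}{1+\eta_k^4\|f\|^{-4}},\qquad\Psi_k(0)=0.$$

This function is $C^3$ on ℋ, with second and third derivatives bounded by $C\eta_k^{-3}$. Taylor expansion about F, with the moments just computed, gives

$$\big|\mathbb E\Psi_k(f_k)-\mathbb E\Psi_k\big((1+\sqrt{\hat\kappa}\,\gamma)f_{k-1}\big)\big|\le C\eta_k^{-3}M^3k^{-3/2}\le Ck^{-5/4}.$$

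It remains to remove the scalar factor, which leaves Φ unchanged. Write $x=\sqrt{\hat\kappa}\,\gamma$. The event |x| > ½ has probability $O(k^{-2})$. Conditioned on its complement, x is symmetric, so for small $\epsilon_0$

$$\mathbb E|1+x|^{-4}\le1+\frac{CAB}k\le\Big(\frac{\eta_{k-1}}{\eta_k}\Big)^4,$$

with C absolute. The function $\Psi_k((1+x)f)$ is convex and decreasing in $|1+x|^{-4}$. Jensen's inequality therefore yields

$$\mathbb E\Psi_k(f_k)\ge\mathbb E\Psi_{k-1}(f_{k-1})-Ck^{-5/4}.$$

Summing over n < k ≤ N,

$$\mathbb E\Phi(f_N)\ge\mathbb E\Psi_n(f_n)-Cn^{-1/4}\ge\mathbb E\Phi(f_n)-Cn^{-1/10}-\mathbb P\big(\|f_n\|\le n^{-1/40}\big).$$

The same inequality for 1 − Φ completes the proof. ∎

## Appendix C: Proof of Lemma 1

Here we use the original site labels, so the $a_i$ are independent. Since $\Lambda_N$ is bounded, λ = O(1/L). Then (2) gives $\|s\|_\infty=O(L^{-\alpha})$.

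**Distant levels.** Put $u_1=L^{20}$ and $\delta_i=\kappa_i1\{|a_i|^2>u_1\}$. By (3), $\mathbb E\delta_i=\tau/N$, where

$$\tau=\ln(\pi\rho_0N/u_1)+c_\rho+o(1).$$

Let $\bar\ell=(\pi\rho_0\lambda)^{-1}-\tau=\ln(u_1/\Lambda_N)+o(1)$, which tends to infinity. Summing a geometric series and using (2),

$$\bar T:=\mathcal W(s,\tau/N)=\pi\rho_0\lambda\sum_{k\ge1}(\pi\rho_0\lambda\tau)^{k-1}N\lambda^{-k}S^k,\qquad\bar T_{xy}=m_x/\bar\ell+O(L^{-\alpha}).$$

The centred weights $\delta^\circ_i=\delta_i-\tau/N$ are bounded by $2/u_1$ and have total variance $O(1/u_1)$. Bernstein's inequality and a union bound over the N² entries give, with probability tending to one,

$$\|\bar T\delta^\circ\bar T\|_\infty\le L^{-9}.$$

Also $\sum_i|\delta_i^\circ|\le3L$ with probability tending to one. On $\ell^1$, the operator $\delta^\circ\bar T$ then has norm O(L), and its square has norm $O(L^{-8})$. So $1-\theta\delta^\circ\bar T$ is invertible for θ ∈ [0,1], with inverse of norm O(L).

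Consequently $1-(\tau/N+\theta\delta^\circ)s$ is invertible for all these θ. By continuity, the Perron root of the nonnegative matrix δs is below one. Hence $T_1=\mathcal W(s,\delta)$ converges, and

$$T_1=\bar T+\bar T\delta^\circ\bar T(1-\delta^\circ\bar T)^{-1},\qquad (T_1)_{xy}=m_x/\bar\ell+O(L^{-\alpha}). \tag{14}$$

The weights $a_i^{-2}1\{|a_i|^2>u_1\}$ have mean O(1/N), by angular cancellation and Hölder continuity. The walk sum of σ with these mean weights is $O(L^{-\alpha})$ by (6). The same fluctuation estimate shows that the walk sum $\Pi_1$ with the actual weights is also $O(L^{-\alpha})$.

**Remaining levels.** Let I be the set of sites with $|a_i|^2\le u_1$, other than the n nearest. Their total weight is O(ln L) in probability. By (6) and the bound on $\Pi_1$, we get $\Pi^{(n)}=o(1)$.

For a kernel $t_{xy}=m_x/\ell$, the walk sum through I is exactly $m_x/(\ell-\sum_Im_i\kappa_i)$. Walk sums are monotone in the kernel.

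If Λ > 0, then $\bar\ell=O(\ln L)$, and (14) places $T_1$ between the kernels $m_x/(\bar\ell\pm o(1))$. This gives the assertion on $T^{(n)}$, with

$$\ell_n^N=\bar\ell-\sum_Im_i\kappa_i.$$

The points $(a_i,m_i)$ converge locally to the stated Poisson process. The part of the last sum with $|a_i|^2>u$ has mean $\ln(u_1/u)+o(1)$ and variance O(1/u). Letting N and then u tend to infinity gives the joint convergence to (4).

If Λ = 0, then (14) gives $(T_1)_{xy}\le m_x/\ell_+$ with $\ell_+=\min(\bar\ell,L^{\alpha/3})-o(1)$. Since $\ell_+-\ln u_1\to\infty$, both $1/\ell_n^N$ and $T^{(n)}$ tend to zero. ∎

## Appendix D: Proof of Theorem 2

**Reduction to finitely many levels.** Divide (5) by √g. Then $|a_i|^2=E_i/g$, where the $E_i$ are the points of a unit Poisson process on the half-line. The walk sums are $m_x/(g\ell_j)$. Choose R so that φ is supported in |z|, |z′| ≤ R − 2, and put $n=\lceil g^{-21}\rceil$.

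The variable

$$\Theta=\lim_{u\to\infty}\Big[\ln u-\sum_{1<E_i\le u}m_i/E_i\Big]$$

is a compensated Poisson sum with all moments finite. Also $\mathbb P(E_i<ix)\le(ex)^i$. Hence, except with probability o(g²),

$$E_i\ge ig^{3/4}\ \ (i\ge3),\qquad|\Theta|\le g^{-1/2}.$$

On this event $\kappa_i\le g^{1/4}/i$ for i ≥ 3. Moreover,

$$\ell_j=\ln\frac1\Lambda+\Theta+\sum_{i\le j,\ E_i>1}\frac{m_i}{E_i}-\sum_{i>j,\ E_i\le1}\frac{m_i}{E_i}.$$

For 2 ≤ j ≤ n, both sums are $O(g^{-3/4}\ln(1/g))$. So $1/(g\ell_j)=c_g\,(1+O(g^{1/5}))$.

Thus (8) holds with $n_0=2$ and fixed A, B. Use $b_i=1+|a_i|$ for i = 1, 2. Proposition 1 compares $f^\circ_{n'}$ with $f^\circ_n$ for every n′ ≥ n, and $n^{-1/10}=o(g^2)$.

**Reduction to two levels.** Distinct monomials in the expansion of $f_n^\circ(w)$ are orthogonal. Those covering exactly j of the sites 3, …, n have total squared $L^2$ norm at most

$$C(j+2)^2\Big(4B\sum_{i=3}^n\kappa_i\Big)^j.$$

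They have degree at most j + 2 in G. By Gaussian hypercontractivity [12], a polynomial of degree d satisfies $\|\cdot\|_p\le(p-1)^{d/2}\|\cdot\|_2$ for p ≥ 2. So the terms with j ≥ 1 sum to $O(g^{1/9})$ in every $L^p$.

Let q be the characteristic polynomial of

$$\mathrm{diag}(a_1,a_2)+\sqrt{c_g}\,\mathrm{diag}(\sqrt{m_1},\sqrt{m_2})\,G,$$

divided by $(1+|a_1|)(1+|a_2|)$. Except with probability o(g²), these four entries of G are bounded by ln(1/g), and $\|f_n^\circ-q\|\le Cg^{1/10}$.

The roots $z_1,z_2$ of q then lie within C ln(1/g) of $a_1,a_2$, after matching. Jensen's formula gives $\|(z_1-w)(z_2-w)\|\ge\prod_j\max(1,|z_j|)$, so $\|q\|\ge1/(C\ln^2(1/g))$. It follows that the last term of (9) is o(g²), and that $f_n^\circ$ and q are at distance o(1) in 𝒫 on this event.

Let 𝒬 ⊂ 𝒫 be the compact set of polynomials of degree at most two with at most one root in |w| < R − 1. The pair $(a_1,a_2)$ has density $(g/\pi)^2e^{-g|a_2|^2}$ on $|a_1|<|a_2|$. If q ∉ 𝒬, then $|a_1|,|a_2|\le C(1+\|G\|)$, where G is the 2×2 corner. Hence $\mathbb P(q\notin\mathcal Q)=O(g^2)$.

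For Φ ∈ 𝒯 vanishing near 𝒬, we conclude that

$$\mathbb E\Phi(f^\circ_{n'})=\mathbb E\Phi(q)+o(g^2),$$

uniformly in n′ ≥ n. By dominated convergence, $g^{-2}\mathbb E\Phi(q)$ tends to the corresponding integral over $(a_1,a_2)\in\mathbb C^2$ against $d^2a_1d^2a_2/(2\pi^2)$, with $c_g$ replaced by c.

**The two-level integral.** The diagonal entries of G are absorbed by shifting $a_1$ and $a_2$. Then $z_1+z_2=a_1+a_2$, and $z=z_1-z_2$ obeys

$$z^2=(a_1-a_2)^2+4c\sqrt{m_1m_2}\,G_{12}G_{21}.$$

The Jacobian shows that the roots have density

$$\frac1{2\pi^2}\,\mathbb E\,\frac{|z|^2}{\big|z^2-4c\sqrt{m_1m_2}\,G_{12}G_{21}\big|}.$$

The planar characteristic function of $4G_{12}G_{21}$ is $(1+4|k|^2)^{-1}$. Therefore

$$\mathbb E\frac1{|x-4G_{12}G_{21}|}=\int_0^\infty\frac{J_0(k|x|)}{1+4k^2}\,dk=\frac12\int_0^{\pi/2}e^{-|x|\cos\theta/2}\,d\theta.$$

The density of the roots is thus $\mathcal R_{c,\mu}(z)/(2\pi^2)$.

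**Passing to the zeros.** The functions with at least two zeros in |w| ≤ R − 2 form a closed subset of 𝒫, disjoint from 𝒬. Covering 𝒬 by finitely many small balls gives $\Phi_0\in\mathcal T$ that equals one on this subset and vanishes near 𝒬.

Applying the preceding limit to $\Phi\Phi_0$, for all Φ ∈ 𝒯, shows that the finite measures $g^{-2}\Phi_0\,\mathrm{Law}(f^\circ_{n'})$ converge weakly. The functional $\min\{1,\sum_{i\ne j}\varphi\}$ of the zeros is bounded and continuous on 𝒫, and it vanishes unless $\Phi_0=1$. Its integral therefore converges to the right side of (13).

Finally, by Theorem 1 we can choose n′ = n′(g) so large that its expectation is within g³ of the expectation for Ξ(Λ, μ). ∎

## References

[1] P. Shukla, Phys. Rev. Lett. **87**, 194102 (2001); M. G. Ansari and P. Shukla, arXiv:2301.08850.

[2] M. G. Ansari and P. Shukla, arXiv:2312.08203.

[3] L. Zhang, arXiv:2403.16120; I. Afanasiev, M. Shcherbina and T. Shcherbina, arXiv:2405.00617.

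[4] G. De Tomasi and I. M. Khaymovich, arXiv:2204.00669.

[5] Y. V. Fyodorov, arXiv:2506.21058.

[6] Y. Han, arXiv:2612.04018.

[7] L. S. Levitov, Phys. Rev. Lett. **64**, 547 (1990).

[8] F. Caravenna, R. Sun and N. Zygouras, Invent. Math. **233**, 325 (2023).

[9] C. Bordenave, D. Chafaï and D. García-Zelada, arXiv:2012.05602; W. Hachem and M. Louvaris, arXiv:2501.03657.

[10] J. Alt, L. Erdős and T. Krüger, arXiv:1907.13631.

[11] O. Yevtushenko and V. E. Kravtsov, arXiv:cond-mat/0301395.

[12] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chapter 5.
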